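\documentclass{elsart}
\usepackage{amssymb,amsmath}
\newcommand{\Levy}{L\'{e}vy~}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\halmos}{\quad\hfill\mbox{$\Box$}}

\begin{document}
\begin{frontmatter}
\title{Integral tests for certain ruin in a convex cone for \Levy processes and generalised Ornstein-Uhlenbeck processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(\xi,\eta)$ be a \Levy process in $\R\times\R^d$, and say that the process
\[V_t:=e^{\xi_t}\Big(z+\int_0^te^{-\xi_{s-}}\ud\eta_s\Big)\]
is ruined when it leaves a given closed convex cone. For $\xi=0$, and for every $\xi$ which drifts to $\infty$, we give necessary and sufficient conditions on the characteristic triplet for certain ruin. No moment, tail regularity or independence assumptions are made. A further test, valid for every $\xi$, decides whether ruin from the vertex is immediate. For $\xi=0$ these results extend the one-dimensional criteria of Spitzer, Kesten--Erickson, Kesten--Maller and Rogozin--Bertoin to convex cones in every dimension. They cannot be obtained by projection: in $\R^3$, ruin can be certain for a cone and for none of its supporting half-spaces. The proofs rest on Helly's theorem and on a dimension-free two-sided estimate which replaces Spitzer's formula.
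\end{abstract}
\end{frontmatter}

\section{Notation and Background}

Certain ruin for the real-valued generalised Ornstein-Uhlenbeck (GOU) process was studied by Paulsen \cite{Pa} and Bankovsky \cite{Ba}, and zero probability of ruin by Bankovsky and Sly \cite{BS}. A company with several lines of business is solvent while its vector of reserves lies in a convex cone; see for example \cite{SS}. We study certain ruin in this setting. Section 2 states the integral tests. Section 3 gives estimates for the probability of leaving a cone, followed by technical results. Section 4 contains the proofs and an example.

For $\xi=0$ and $d=1$ the theory is classical. Spitzer \cite{Sp} characterised drift to $\infty$ through the marginal distributions. Erickson \cite{Er}, building on Kesten \cite{Ke}, found a test in terms of the step distribution, and Kesten and Maller \cite{KM} treated the moments of the last exit time; see \cite{DM} for \Levy processes. The small-time problem was solved by Rogozin \cite{Ro} and Bertoin \cite{Be97}. For cones there are factorisation identities \cite{GS,MP}, but their terms depend on whole path segments. There is also a precise theory under moment assumptions; see \cite{DW}. Projections of walks without moments are examined in \cite{LW}. We know of no earlier necessary and sufficient test for a cone which is not polyhedral.

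Let $(\xi,\eta)$ be a \Levy process in $\R\times\R^d$, with arbitrary dependence between the components, and put
\[Z_t:=\int_0^te^{-\xi_{s-}}\ud\eta_s,\qquad V_t:=e^{\xi_t}(z+Z_t).\]
Let $\Pi$ and $\Pi_\xi$ be the \Levy measures of $\eta$ and $\xi$, and let $\Pi_1$ be the restriction of $\Pi$ to $\{|y|>1\}$. Let $\tilde\eta$ be $\eta$ with its jumps of norm greater than $1$ removed, and $\tilde Z_t:=\int_0^te^{-\xi_{s-}}\ud\tilde\eta_s$. The letter $c$ denotes finite positive constants which may change.

Let $C\subset\R^d$ be a closed convex cone which has non-empty interior and contains no line. (Lines can be removed by projecting along them.) Fix an interior point $w$ of $C$ and define
\[C^*:=\{u:u\cdot y\ge0\text{ for all }y\in C\},\qquad K:=\{u\in C^*:u\cdot w=1\}.\]
The set $K$ is compact and spans $\R^d$, and $y\in C$ iff $u\cdot y\ge0$ for all $u\in K$. For a vector process $X$ we write $X^u:=u\cdot X$. For $z\in C$ let
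\[\tau_z:=\inf\{t>0:V_t\notin C\},\qquad\psi(z):=P(\tau_z<\infty).\]
Then $\psi(z')\le\psi(z)$ whenever $z'-z\in C$. We say that \emph{ruin is certain} if $\psi(z)=1$ for every $z\in C$.

For fixed $s$ we have $Z_{s+t}=Z_s+e^{-\xi_s}Z'_t$, where $Z'$ is a copy of $Z$ built from the increments after time $s$. Hence $\{\inf_t\min_{u\in K}Z^u_t>-\infty\}$ is a tail event. If it has probability $0$ then ruin is certain. Otherwise it has probability $1$, and
\begin{equation}\label{zeroone}\lim_{n\to\infty}\psi(nw)=0.\end{equation}

All of our tests use one construction. Let $b\in C$, and let $\nu$ be a measure on $\R^d\setminus\{0\}$ with $\int(|y|\wedge1)\nu(\ud y)<\infty$. For $u\in C^*$ and $x\ge0$ put
\[m_u(x):=u\cdot b+\int\big((u\cdot y)^+\wedge x\big)\nu(\ud y),\]
and define
\begin{equation}\label{Ndef}
N_{b,\nu}(y):=\sup_{u\in K}\frac{(u\cdot y)^-}{m_u\big((u\cdot y)^-\big)},
\end{equation}
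where $0/0=0$ and $x/0=\infty$ for $x>0$. The ratio is unchanged when $u$ is multiplied by a positive number. Since $m_u$ is non-decreasing and concave,
\begin{equation}\label{scale}N_{b,\nu}(y)\le N_{b,\nu}(\kappa y)\le\kappa N_{b,\nu}(y),\qquad\kappa\ge1.\end{equation}
We write $N:=N_{w,\Pi_1}$. If $\eta$ has finite variation and its drift $b_\eta$ lies in $C$, we write $M:=N_{b_\eta,\Pi}$. Finally, let
\[h(r):=\frac{r}{1+\int_{(1,\infty)}(x\wedge r)\Pi_\xi(\ud x)},\qquad
N_\xi(y):=\inf_{r\ge0}\big\{h(r)+N(e^{-r}y)\big\}.\]
The function $h$ is continuous and increases from $0$ to $\infty$.

Besides standard facts on random walks and \Levy processes \cite{Be96}, we use the following three results.
\begin{itemize}
\item (Erickson and Maller \cite[Theorem 2]{EM}.) If $\xi_t\to\infty$ a.s.\ and $\int h(\ln|y|)\Pi_1(\ud y)<\infty$, then $Z_t$ converges a.s. In particular, $\tilde Z_t$ and $\int_0^te^{-\xi_s}\ud s$ converge a.s.\ whenever $\xi_t\to\infty$ a.s.
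\item (Baum and Katz \cite{BK}.) If $S$ is a real random walk and $E|S_1|^{1+\alpha}<\infty$ with $\alpha>0$, then $\sum_nn^{\alpha-1}P(|S_n-nES_1|>\varepsilon n)<\infty$ for every $\varepsilon>0$.
\item (Helly.) If finitely many convex subsets of a $(d-1)$-dimensional affine space have empty intersection, then so does a subfamily of at most $d$ of them.
\end{itemize}

\section{Integral Tests for Certain Ruin}

We begin with the case of no investment. Let $\ell:=\sup\{t\ge0:\eta_t\notin C\}$, with $\sup\emptyset=0$.

\begin{thm}\label{main0}
Suppose that $\xi=0$ and that no $\eta^u$ with $u\in K$ is identically zero. The following are equivalent:
\begin{enumerate}
\item Ruin is not certain;
\item $\ell<\infty$ a.s.;
\item $\int_1^\infty t^{-1}P(\eta_t\notin C)\ud t<\infty$;
\item $\int N(y)\Pi_1(\ud y)<\infty$, and $E\eta^u_1>0$ for every $u\in K$ with $E|\eta^u_1|<\infty$.
\end{enumerate}
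If these conditions hold then, for each $\alpha>0$,
\begin{equation}\label{moments}
E\ell^\alpha<\infty\iff\int_1^\infty t^{\alpha-1}P(\eta_t\notin C)\ud t<\infty\iff\int N^{1+\alpha}\ud\Pi_1<\infty.
\end{equation}
\end{thm}

When the investment grows, the condition on the means disappears. The next theorem does not require $Z$ to converge.

\begin{thm}\label{main1}
Suppose that $\xi_t\to\infty$ a.s. Then ruin is certain if and only if
\[\int N_\xi(y)\Pi_1(\ud y)=\infty.\]
\end{thm}

\begin{rem}{\rm
\begin{enumerate}
\item For $d=1$, statement (3) of Theorem \ref{main0} is Spitzer's criterion, statement (4) is Erickson's test, and (\ref{moments}) is the Kesten--Maller theorem. Random walks are covered by taking $\eta$ compound Poisson. For instance, (4) decides whether the partial sums of iid symmetric matrices are eventually positive semidefinite.
\item The supremum over $K$ is taken inside the integral. For a polyhedral cone, and hence for $d\le2$, (\ref{zeroone}) reduces certain ruin to finitely many one-dimensional problems. For $d=3$ there is no such reduction. In Example \ref{ex} the one-dimensional integrals are bounded uniformly over $K$, yet ruin is certain.
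\item The same example gives a random walk in $\R^3$ which a.s.\ has a random projection that neither drifts nor oscillates. L\'opez Hern\'andez and Wade \cite[Section 8]{LW} showed that there are no exceptional projections when $d\le2$. Their result therefore does not extend to $d=3$.
\item Taking $r=\ln|y|$ gives $N_\xi(y)\le h(\ln|y|)+c$ for $|y|>1$, and taking $r=0$ gives $N_\xi\le N$. Thus the test in Theorem \ref{main1} combines the Erickson--Maller integral with that of Theorem \ref{main0}.
\end{enumerate}}
\end{rem}

In the stationary and critical cases of \cite{Ba} the answer can be read from the projections. Let $\mu_u:=\inf\{x\ge0:P(\inf_tZ^u_t<-x)=0\}$, with $\inf\emptyset=\infty$. This number is computed from the triplet of $(\xi,\eta^u)$ in \cite{BS}.

\begin{prop}\label{rec}
Suppose that $\liminf_{n\to\infty}|V_n|<\infty$ a.s.\ along the integers, for every $z\in C$. Then ruin is certain if and only if $\sup_{u\in K}\mu_u=\infty$.
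\end{prop}

The hypothesis holds if $(V_n)$ is tight. By \cite[Corollary 4.2]{BBE} it also holds if $\xi\ne0$, $E\xi_1=0$ and $E(|\xi_1|+\ln^+|Z_1|)^{2+\varepsilon}<\infty$ for some $\varepsilon>0$. (That result excludes the case $V_n=z_0+e^{\xi_n}(z-z_0)$, in which the claim is clear.) We do not treat the remaining situation, where $\liminf_t\xi_t=-\infty$ and $V$ is nevertheless transient.

Our last test concerns the vertex. By Blumenthal's law, $P(\tau_0>0)$ is $0$ or $1$.

\begin{thm}\label{small}
For arbitrary $\xi$, the following are equivalent:
\begin{enumerate}
\item $\tau_0>0$ a.s.;
\item $\int_0^1t^{-1}P(\eta_t\notin C)\ud t<\infty$;
\item $\eta$ has finite variation, $b_\eta\in C$, and $\int(M(y)\wedge1)\Pi(\ud y)<\infty$.
\end{enumerate}
\end{thm}

\begin{rem}{\rm
For $d=1$ and $\xi=0$ these are the criteria of Rogozin and Bertoin. Section 2 of the arXiv version of \cite{Ba} states that, when $Z$ converges, $\psi(0)=1$ only if $-\eta$ is a subordinator or $\psi(z)=1$ for some $z>0$. Immediate ruin is a further possibility. If $\xi_t=t$ and $\eta$ is Brownian motion, then $\psi(0)=1$ and $\psi(z)<1$ for all $z>0$.}
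\end{rem}

\section{Bounds for the probability of leaving a cone}

For a real \Levy process $X$, Spitzer's formula says that the probability of ever being negative is $1-e^{-Q}$, where $Q=\int_0^\infty t^{-1}P(X_t<0)\ud t$. The following substitute holds for every cone, with no dependence on the dimension. Both bounds in (\ref{twosided}) are exact to first order as $Q_T\to0$.

\begin{thm}\label{spitzer}
Let $X$ be a \Levy process in a separable Banach space, and let $\mathcal C$ be any closed convex cone in that space. Put $q(t):=P(X_t\notin\mathcal C)$ and $Q_T:=\int_0^Tt^{-1}q(t)\ud t$.
\begin{enumerate}
\item For $0<T\le\infty$, with $\infty/\infty=1$,
\begin{equation}\label{twosided}
\frac{Q_T}{1+Q_T}\le P(X_t\notin\mathcal C\text{ for some }t\le T)\le Q_T.
\end{equation}
\item For $0<a<T\le\infty$,
\[P(X_t\notin\mathcal C\text{ for some }a\le t\le T)\le4\int_{a/3}^Tt^{-1}q(t)\ud t.\]
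\item Almost surely $X_t\in\mathcal C$ for all large $t$ iff $\int_1^\infty t^{-1}q(t)\ud t<\infty$.
\end{enumerate}
\end{thm}

In the Cram\'er--Lundberg model, $\psi(0)$ is the ratio of the mean claim rate to the premium rate, truncated at $1$. That ratio equals $\int M\ud\Pi$. Up to constants, the formula holds in every cone.

\begin{thm}\label{cramer}
Suppose that $\xi=0$, that $\eta$ has finite variation and that $b_\eta\in C$. With $J:=\int M\ud\Pi$,
\[\tfrac18(J\wedge1)\le\psi(0)\le72\,d\,J.\]
\end{thm}

\subsection{Technical results on repayment times}

Fix $(b,\nu)$ as in (\ref{Ndef}), and let $(\Delta_s)$ be a Poisson point process with characteristic measure $\nu$. Define the \emph{income} in direction $u\in C^*$ and the \emph{repayment time} of $y\in\R^d$ by
\[I^u_t:=(u\cdot b)t+\sum_{s\le t}(u\cdot\Delta_s)^+,\]
\[T(y):=\inf\{t\ge0:I^u_t\ge(u\cdot y)^-\text{ for all }u\in K\}.\]
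The increments of $I^u$ are non-negative, and as functions of $u$ they are continuous, convex and positively homogeneous. By right continuity the infimum is attained when it is finite. We also note that
\begin{equation}\label{trunc}E(I^u_t\wedge x)\le t\,m_u(x).\end{equation}
When $\nu$ is $\Pi$ or $\Pi_1$, we take $(\Delta_s)$ to be the corresponding jumps of $\eta$.

The first proposition shows that repaying in all directions at once takes only a constant factor longer than repaying in the worst fixed direction.

\begin{prop}\label{helly}
For $k\ge1$, $P\big(T(y)>12\,d\,k\,N_{b,\nu}(y)\big)\le2^{-k}$. Hence $ET(y)\le24\,d\,N_{b,\nu}(y)$ and, for $p>1$, $E\,T(y)^p\le c_{p,d}N_{b,\nu}(y)^p$.
\end{prop}

\begin{prop}\label{compare}
Let $\Lambda$ be a Borel set and $\kappa\ge1$, and suppose that $\rho:=24\,d\,\kappa\int_\Lambda N_{b,\nu}\ud\nu<1$. Put
\[D^u_t:=\sum_{s\le t,\ \Delta_s\in\Lambda}(u\cdot\Delta_s)^-,\qquad p(t):=P(I^u_t<\kappa D^u_t\text{ for some }u\in K).\]
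\begin{enumerate}
\item $\int_0^\infty t^{-1}p(t)\ud t\le2\rho/(1-\rho)$.
\item If $\alpha>0$ and $\int_\Lambda N_{b,\nu}^{1+\alpha}\ud\nu<\infty$, then $\int_1^\infty t^{\alpha-1}p(t)\ud t<\infty$.
\item Almost surely there is $t_0>0$ such that $I^u_t\ge\kappa D^u_t$ for all $t\le t_0$ and all $u\in K$.
\end{enumerate}
\end{prop}

The next proposition gives the necessity of both large-time tests.

\begin{prop}\label{onejump}
Suppose that $\xi_t\to\infty$ a.s., or that $\xi=0$. In the second case read $N$ for $N_\xi$. If ruin is not certain, there exist $z\in C$ and $a>0$ such that, for all Borel $g\ge0$,
\[E\big(g(\tau_z);\tau_z<\infty\big)\ge\frac12\int_1^\infty g(t)\,\Pi_1(N_\xi>2at)\ud t.\]
\end{prop}

\begin{lem}\label{xi}
Suppose that $\xi_t\to\infty$ a.s.
\begin{enumerate}
\item There is $\delta>0$ such that a.s., for all large $t$, $\xi_t-\xi_s\ge\delta t$ whenever $0\le s\le4t/5$.
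\item The time $\theta_r:=\inf\{t:\xi_t>r\}$ satisfies $E\theta_r\le c(1+h(r))$ for all $r\ge0$.
\end{enumerate}
\end{lem}

\section{Proofs and an Example}

Each proof below uses only results whose proofs precede it.

\begin{pf}[Theorem \ref{spitzer}]
\emph{Upper bounds.} Let $f\ge0$ be bounded, measurable and subadditive on $(0,t]$. We claim that
\begin{equation}\label{subadd}
f(t)\le\int_0^t\frac{f(s)}s\ud s\qquad\text{and}\qquad f(t)\le4\int_{t/3}^{2t/3}\frac{f(s)}s\ud s.
\end{equation}
The second inequality follows by averaging $f(t)\le f(s)+f(t-s)$ over $s\in[t/3,2t/3]$. The first is a continuous form of the known inequality $a_n\le\sum_{k\le n}a_k/k$ for subadditive sequences. To prove it, assume that $F(s):=\int_0^sv^{-1}f(v)\ud v$ is finite, and put $A(s):=s^{-1}\int_0^sf(v)\ud v$. Subadditivity gives $f\le2A$. The function $F-2A$ is locally absolutely continuous, with derivative $(2A(s)-f(s))/s\ge0$ a.e. It tends to $0$ at $0$ because $0\le A\le F$. Hence $f(t)\le2A(t)\le F(t)$.

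Now let $B\in\sigma(X_v:v\ge t)$ and $f_B(s):=P(\{X_s\notin\mathcal C\}\cap B)$. Suppose $s+s'\le t$. If $X_{s+s'}\notin\mathcal C$, then $X_s\notin\mathcal C$ or $X_{s+s'}-X_s\notin\mathcal C$. By exchangeability of increments, $(X_{s+s'}-X_s,1_B)$ has the same law as $(X_{s'},1_B)$. So $f_B$ is subadditive on $(0,t]$.

Given $0<t_1<\dots<t_n\le T$, consider the disjoint events
\[B_i:=\{X_{t_i}\notin\mathcal C,\ X_{t_j}\in\mathcal C\text{ for all }j>i\}.\]
We have $P(B_i)=f_{B_i}(t_i)$ and $\sum_if_{B_i}\le q$. Applying (\ref{subadd}) to $f_{B_i}$ at $t_i$ and summing gives
\[P(X_{t_i}\notin\mathcal C\text{ for some }i)\le Q_T.\]
If $t_1\ge a$, it also gives the bound $4\int_{a/3}^Tt^{-1}q(t)\ud t$. Since the paths are right continuous and $\mathcal C$ is closed, statement (2) and the upper bound in (\ref{twosided}) follow.

\emph{Lower bound.} Suppose that $x_1+\dots+x_n\notin\mathcal C$. Then some cyclic shift of $(x_i)$ has all $n$ partial sums outside $\mathcal C$. Otherwise, with indices modulo $n$, each $i$ would have $1\le k(i)\le n$ with $x_{i+1}+\dots+x_{i+k(i)}\in\mathcal C$. Adding these sums along a cycle of the map $i\mapsto i+k(i)$ would put a positive multiple of $x_1+\dots+x_n$ in $\mathcal C$.

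Fix $s>0$ and let $S_n:=X_{ns}$. By this observation and time reversal,
\[q(ns)/n\le P(S_n-S_k\notin\mathcal C\text{ for all }0\le k<n).\]
Fix $m$ and let $p_m:=P(S_k\in\mathcal C\text{ for all }k\le m)$. For $0\le n\le m$ the events
\[\{S_n-S_k\notin\mathcal C\text{ for }0\le k<n\}\cap\{S_k-S_n\in\mathcal C\text{ for }n<k\le m\}\]
are disjoint. The two parts of each are independent, and the second has probability at least $p_m$. Therefore
\begin{equation}\label{discrete}
p_m\Big(1+\sum_{n=1}^m\frac{q(ns)}n\Big)\le1.
\end{equation}
For finite $T$ take $s=T/m$. The sum equals $\int_0^Tq(t_s)t_s^{-1}\ud t$, where $t_s:=s\lceil t/s\rceil$. Since $q$ is lower semicontinuous, Fatou's lemma gives the lower bound in (\ref{twosided}). The case $T=\infty$ follows by taking limits.

\emph{Statement (3).} Sufficiency follows from (2). Conversely, choose $a$ with $p:=P(X_t\in\mathcal C\text{ for all }t\ge a)>0$. By (\ref{discrete}), $\sum_nq(ns)/n\le1/p$ for all $s\ge a$. Integrate this against $\ud s/s$ over $[a,2a]$, and use $\sum_{x/2\le n\le x}1/n\ge1/2$ for $x\ge1$. This gives $\int_a^\infty t^{-1}q(t)\ud t<\infty$.\halmos
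\end{pf}

\begin{pf}[Proposition \ref{helly}]
We use the leave-one-out argument from random sampling in convex optimisation \cite{CC,GW}; see \cite{HLO} for a related bound on random convex hulls. We may assume that $y\notin C$ and $N_{b,\nu}(y)<\infty$. Put $s:=3N_{b,\nu}(y)$, $n:=4d$ and $F:=\{u\in C^*:u\cdot y=-1\}$. For $u\in F$ we have $s\,m_u(1)\ge3$. Since $1-e^{-x}\ge(1-e^{-1})(x\wedge1)$,
\[P(I^u_s\le1)\le e\,Ee^{-I^u_s}\le\exp\big(1-3(1-e^{-1})\big)<\tfrac12.\]
Thus the sets
\[F_i:=\{u\in F:I^u_{is}-I^u_{(i-1)s}\le1\},\qquad1\le i\le n,\]
are iid, closed and convex, and each misses any fixed point with probability at least $1/2$. They lie in an affine space of dimension $d-1$.

Define the \emph{value} of a family of such sets to be the unique point of least norm in its intersection, or a symbol $\dagger$ if the intersection is empty. Call $i$ \emph{essential} if removing $F_i$ changes the value of $(F_1,\dots,F_n)$.

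At most $d$ indices are essential. Indeed, if the value is $\dagger$, Helly's theorem gives a subfamily of at most $d$ sets with value $\dagger$. If the value is a point $v$, apply Helly's theorem to the sets $F_i\cap\{|u|<|v|\}$ to obtain a subfamily of at most $d$ sets with value $v$. In both cases no index outside the subfamily is essential. By symmetry, $P(n\text{ is essential})\le d/n=1/4$.

On the other hand, $n$ is essential whenever the value of $(F_1,\dots,F_{n-1})$ is a point outside $F_n$. By independence,
\[\tfrac12P(F_1\cap\dots\cap F_{n-1}\ne\emptyset)\le\tfrac14.\]
If this intersection is empty, then $I^u_{ns}>1$ for every $u\in F$, and so $T(y)\le ns$ by homogeneity. Hence $P(T(y)>12\,d\,N_{b,\nu}(y))\le1/2$. Repeating the trial on $k$ consecutive intervals of length $ns$ completes the proof.\halmos
\end{pf}

\begin{pf}[Proposition \ref{compare}]
Let $\sigma$ be the driftless subordinator whose \Levy measure is $\int_\Lambda P(T(\kappa y)\in\cdot\,)\nu(\ud y)$ on $(0,\infty)$. By Proposition \ref{helly} and (\ref{scale}), $E\sigma_1\le\rho$. We claim that
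\begin{equation}\label{halves}p(2t)\le2P(\sigma_t>t).\end{equation}
Condition on the points $y_1,y_2,\dots$ which fall in $\Lambda$ during $[0,t]$. Starting at time $t$, use the new income to repay $\kappa y_1$. Then start afresh and repay $\kappa y_2$, and so on. By the strong Markov property the durations are conditionally independent, with the laws of $T(\kappa y_i)$. So their sum has the law of $\sigma_t$. If the sum is at most $t$, then $I^u_{2t}-I^u_t\ge\kappa D^u_t$ for all $u\in K$.

The point processes on the two halves of $[0,2t]$ are iid. Hence we also have $I^u_t\ge\kappa(D^u_{2t}-D^u_t)$ for all $u\in K$, outside an event of probability at most $P(\sigma_t>t)$. Adding the two inequalities proves (\ref{halves}).

(1) The process $\sigma_t/t$ is a reverse martingale, so $P(\sigma_t>t\text{ for some }t)\le\rho$. The lower bound in (\ref{twosided}), applied to $t-\sigma_t$ and the cone $[0,\infty)$, gives $\int_0^\infty t^{-1}P(\sigma_t>t)\ud t\le\rho/(1-\rho)$. Now use (\ref{halves}).

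(2) Proposition \ref{helly} shows that $E\sigma_1^{1+\alpha}<\infty$. We have $E\sigma_1<1$, and $P(\sigma_t>t)\le P(\sigma_{n+1}>n)$ for $n\le t\le n+1$. Apply the Baum--Katz theorem and (\ref{halves}).

(3) The process $(I^u_t-\kappa D^u_t)_{u\in K}$ is a \Levy process in the space of continuous functions on $K$. Apply the upper bound in (\ref{twosided}) with the cone of non-negative functions. By (1), $Q_T\to0$ as $T\to0$.\halmos
\end{pf}

\begin{pf}[Proposition \ref{onejump}]
We first record an inequality which holds for every $\xi$ and $z\in C$. We have $V_t=e^{\Delta\xi_t}(V_{t-}+\Delta\eta_t)$. So if $\tau_z\ge t$ and $V_{t-}+\Delta\eta_t\notin C$, then $\tau_z=t$. The compensation formula gives
\begin{equation}\label{comp}
E\big(g(\tau_z);\tau_z<\infty\big)\ge\int_0^\infty g(t)\int P(\tau_z\ge t,\ V_t+y\notin C)\,\Pi(\ud y)\ud t.
\end{equation}
By (\ref{zeroone}) we can choose $z=nw$ with $\psi(z)\le1/4$. It remains to find $a$ such that $P(V_t+y\notin C)\ge3/4$ whenever $t\ge1$ and $N_\xi(y)>2at$.

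Take $(b,\nu)=(w,\Pi_1)$. If $\xi=0$ let $r=0$, and otherwise define $r$ by $h(r)=at$. In both cases $N(e^{-r}y)>at$. So there is $u\in K$ for which $x:=e^{-r}(u\cdot y)^-$ satisfies $x>at\,m_u(x)\ge at$. Put
\[H_t:=\sup_{s\le t}(\xi_t-\xi_s),\qquad\zeta_t:=\max_{v\in K}|\tilde Z^v_t|.\]
Discarding the negative contributions of the large jumps gives
\[V^u_t\le e^{H_t}(n+\zeta_t+I^u_t).\]
We bound the probabilities of three events.

First, (\ref{trunc}) gives $P(I^u_t\ge x/2)\le2/a$.

Second, the family $\{(n+\zeta_t)/t:t\ge1\}$ is tight. Indeed, $E\zeta_t\le ct$ if $\xi=0$, and $\sup_t\zeta_t<\infty$ a.s.\ if $\xi_t\to\infty$. As $x>at$, it follows that $P(n+\zeta_t\ge x/2)\to0$ as $a\to\infty$, uniformly in $t$ and $y$.

Third, $P(H_t>r)\le c/a$. This is trivial if $\xi=0$. Otherwise let $\tilde\xi$ be $\xi$ without its jumps of modulus greater than $1$. Then $H_t$ is at most $2\sup_{s\le t}|\tilde\xi_s|$ plus the sum of the jumps of $\xi$ exceeding $1$ up to time $t$. Hence $E(H_t\wedge r)\le ct\,r/h(r)=cr/a$ for $t\ge1$, and Markov's inequality applies.

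For large $a$ the three probabilities add up to at most $1/4$. Outside the three events, $V^u_t<e^rx=(u\cdot y)^-$, and so $V_t+y\notin C$.\halmos
\end{pf}

\begin{pf}[Theorem \ref{main0}]
(3)$\Rightarrow$(2) is contained in Theorem \ref{spitzer}. If (2) holds then $\inf_t\min_{u\in K}\eta^u_t>-\infty$ a.s., which gives (1).

(1)$\Rightarrow$(4). Proposition \ref{onejump} with $g=1$ gives $\int N\ud\Pi_1<\infty$, because $\Pi_1$ is finite. Each $\eta^u$ with $u\in K$ is non-zero and a.s.\ bounded below, so it drifts to $\infty$. If it is integrable, its mean is therefore positive.

(4)$\Rightarrow$(3). Take $(b,\nu)=(w,\Pi_1)$. The set $K_0:=\{u\in K:E|\eta^u_1|<\infty\}$ is the intersection of $K$ with a linear subspace, so it is compact. On $K_0$ the function $E\eta^u_1$ is continuous and positive, and $EI^u_1$ is bounded. Choose $\varepsilon\in(0,1)$ with $E\eta^u_1>\varepsilon EI^u_1$ on $K_0$.

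For $u\in K\setminus K_0$ we have $EI^u_1=\infty$. Otherwise $m_u$ would be bounded, so that $(u\cdot y)^-\le cN(y)$, and both tails of $\eta^u_1$ would be integrable.

Choose $R>1$ so large that Proposition \ref{compare} applies with $\kappa=1/\varepsilon$ and $\Lambda=\{|y|>R\}$. Then $\eta^u=G^u+\varepsilon(I^u-\kappa D^u)$, where
\[G^u_t:=\tilde\eta^u_t-\varepsilon t+(1-\varepsilon)\sum_{s\le t,\ |\Delta\eta_s|>1}(\Delta\eta^u_s)^+-\sum_{s\le t,\ 1<|\Delta\eta_s|\le R}(\Delta\eta^u_s)^-.\]
By the two preceding paragraphs, $EG^u_1\in(0,\infty]$ for every $u\in K$.

For $L\ge R$, define $G^{u,L}\le G^u$ by restricting the first sum to $|\Delta\eta_s|\le L$. The means $EG^{u,L}_1$ are continuous in $u$ and increase to $EG^u_1$ as $L\to\infty$. By compactness there are $L$ and $\delta>0$ with $EG^{u,L}_1\ge2\delta$ on $K$. Moreover,
\[|G^{u,L}_t-G^{v,L}_t|\le|u-v|W_t,\qquad W_t:=|\tilde\eta_t|+2\sum_{s\le t,\ 1<|\Delta\eta_s|\le L}|\Delta\eta_s|.\]
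The \Levy processes involved have bounded jumps. By Chernoff's bound, $P(W_t>\beta t)$ decays exponentially for some $\beta>0$, and so does $P(G^{v,L}_t<\delta t)$ for each $v\in K$. Using a finite $(\delta/\beta)$-net of $K$, we find $\gamma>0$ such that
\begin{equation}\label{qbound}P(\eta_t\notin C)\le p(t)+ce^{-\gamma t}.\end{equation}
Now (3) follows from Proposition \ref{compare}(1).

Finally we prove (\ref{moments}). The third condition implies the second by (\ref{qbound}) and Proposition \ref{compare}(2). The second implies the first because $P(\ell>t)\le4\int_{t/3}^\infty s^{-1}P(\eta_s\notin C)\ud s$, by Theorem \ref{spitzer}(2). For $z\in C$ we have $\tau_z\le\ell$ on $\{\tau_z<\infty\}$. So the first condition implies the third, by Proposition \ref{onejump} with $g(t)=t^\alpha$.\halmos
\end{pf}

\begin{pf}[Lemma \ref{xi}]
(1) Apply Theorem \ref{main0} to the real process $\xi$ and the cone $[0,\infty)$. Condition (4) holds, and it still holds for $\xi'_t:=\xi_t-5\delta t$ if $\delta>0$ is small. Hence $\int_1^\infty t^{-1}P(\xi'_t<0)\ud t<\infty$.

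Let $t_j:=(21/20)^j$. On $0\le v\le t_j$, the processes $\xi'_{t_j+v}-\xi'_{t_j}$ and $\xi'_{t_j}-\xi'_{(t_j-v)-}$ are copies of $\xi'$. By Theorem \ref{spitzer}(2), the probability that either is negative somewhere on $[t_j/20,t_j]$ is at most
\[8\int_{t_j/60}^{t_j}t^{-1}P(\xi'_t<0)\ud t.\]
This is summable in $j$. If $t_{j+1}\le t<t_{j+2}$ and $s\le4t/5$, then $t-t_j\in[t_j/20,t_j]$ and $t_j-s\in[t_j/10,t_j]$. By the Borel--Cantelli lemma and right continuity, $\xi'_t\ge\xi'_{t_j}\ge\xi'_s$ once $j$ is large. Thus $\xi_t-\xi_s\ge5\delta(t-s)\ge\delta t$.

(2) This is a standard renewal estimate; compare \cite{Er,KM}. We may assume $r\ge1$. The walk $(\xi_n)$ drifts to $\infty$, so its first strict ascending ladder epoch has finite mean. The first ladder height is at least $\xi_1^+$. Apply Wald's identity to the ladder heights truncated at $r$, and then to the ladder epochs. This gives $E\theta_r\le cr/E(\xi_1^+\wedge r)$.

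Let $\Sigma$ be the sum of the jumps of $\xi$ exceeding $1$ during $[0,1]$, and choose $L>0$ with $P(\xi_1-\Sigma\ge-L)\ge1/2$. By independence,
\[2E(\xi_1^+\wedge r)+L\ge E(\Sigma\wedge r)\ge e^{-\Pi_\xi((1,\infty))}\int_{(1,\infty)}(x\wedge r)\Pi_\xi(\ud x).\]
Also $E(\xi_1^+\wedge r)\ge E(\xi_1^+\wedge1)>0$. Together these give $r/h(r)\le cE(\xi_1^+\wedge r)$, as required.\halmos
\end{pf}

\begin{pf}[Theorem \ref{main1}]
If ruin is not certain, the integral is finite by Proposition \ref{onejump} with $g=1$.

Conversely, suppose that it is finite, and take $(b,\nu)=(w,\Pi_1)$. The infimum defining $N_\xi$ may be restricted to rational $r$. So there is a measurable function $r(y)$ with
\[h(r(y))+N(e^{-r(y)}y)\le N_\xi(y)+1.\]
Call $(t,y)$ \emph{covered} if $T(e^{-r(y)}y)\le t/4$ and $\xi_v-\xi_{t/2}>r(y)$ for some $v\in[t/2,3t/4]$. By Proposition \ref{helly} and Lemma \ref{xi}(2),
\[\int_0^\infty P\big((t,y)\text{ is not covered}\big)\ud t\le4ET(e^{-r(y)}y)+4E\theta_{r(y)}\le c(1+N_\xi(y)).\]
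The right side is $\Pi_1$-integrable, and being covered depends only on the path up to time $3t/4$. By the compensation formula, a.s.\ all but finitely many of the pairs $(t,\Delta\eta_t)$ with $|\Delta\eta_t|>1$ are covered.

Consider such a covered pair $(t,y)$ with $t$ large, and write $r=r(y)$. Lemma \ref{xi}(1) gives $\xi_{t-}\ge\xi_v+\delta t$, and $\xi_{t/2}\ge\xi_{s-}$ for all $s\le t/4$. So $\xi_{t-}\ge\xi_{s-}+r+\delta t$ for these $s$. With $Y^u_t:=\int_0^te^{-\xi_{s-}}\ud I^u_s$ we obtain, simultaneously for all $u\in K$,
\begin{equation}\label{share}
e^{-\xi_{t-}}(\Delta\eta^u_t)^-\le e^{r-\xi_{t-}}I^u_{t/4}\le e^{-\delta t}Y^u_{t/4}.
\end{equation}
Choose a finite random $t_*$ such that (\ref{share}) holds for all large jumps after $t_*$, and such that the sum of $e^{-\delta t}$ over their times is at most $1$. We have
\[Z^u_t=\tilde Z^u_t-\int_0^te^{-\xi_s}\ud s+Y^u_t-\sum_{s\le t,\ |\Delta\eta_s|>1}e^{-\xi_{s-}}(\Delta\eta^u_s)^-.\]
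Since $Y^u$ is increasing, the terms of the last sum with $s>t_*$ add up to at most $Y^u_t$. There are finitely many other terms, and $\tilde Z_t$ and $\int_0^te^{-\xi_s}\ud s$ converge. Hence $\inf_t\min_{u\in K}Z^u_t>-\infty$ a.s., and ruin is not certain.\halmos
\end{pf}

\begin{pf}[Proposition \ref{rec}]
If $\mu_u<k$ for all $u\in K$, then considering a countable dense subset of $K$ shows that $\psi(kw)=0$.

If $\sup_u\mu_u=\infty$, then $\psi(kw)>0$ for every $k$. Fix $z\in C$. By the Markov property and L\'evy's zero-one law, $\psi(V_n)\to0$ a.s.\ on $\{\tau_z=\infty\}$. By hypothesis there is a.s.\ some $k$ with $kw-V_n\in C$ for infinitely many $n$. On $\{\tau_z=\infty\}$ we have $\psi(V_n)\ge\psi(kw)$ at these times. Hence $P(\tau_z=\infty)=0$.\halmos
\end{pf}

\begin{pf}[Theorem \ref{small}]
(1)$\Rightarrow$(3). We first show that $\eta$ has finite variation. For this step we may remove the jumps of $(\xi,\eta)$ of norm greater than $1$. Fix $u\in K$ and $t_0>0$ with $p:=P(\tau_0>t_0)>0$. As the jumps are bounded, $Z^*:=\sup_{t\le t_0}|Z^u_t|$ is integrable.

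Take a partition $0=s_0<\dots<s_n=t_0$, and let $B_k$ be the event that $Z^u_s\ge Z^u_{s_k}$ for all $s\in[s_k,t_0]$. It is independent of the path up to time $s_k$ and has probability at least $p$. The intervals $(Z^u_{s_{k-1}},Z^u_{s_k}]$, over those $k$ for which $B_k$ occurs and the increment is positive, are disjoint subsets of $[-Z^*,Z^*]$. Therefore
\[p\sum_kE(Z^u_{s_k}-Z^u_{s_{k-1}})^+\le2EZ^*,\]
and so $\sum_kE|Z^u_{s_k}-Z^u_{s_{k-1}}|\le(1+4/p)EZ^*$. Refining the partition shows that $Z^u$ has finite variation on $[0,t_0]$. The same then holds for $\eta^u=\int e^{\xi_{s-}}\ud Z^u_s$, and hence for $\eta$, since $K$ spans $\R^d$.

Return to the original process. The driftless subordinator $\sum_{s\le t}|\Delta\eta_s|$ is a.s.\ $o(t)$ as $t\to0$. So $Z_t/t\to b_\eta$, and (1) forces $b_\eta\in C$.

Take $(b,\nu)=(b_\eta,\Pi)$. Choose $t_0$ so that, with probability at least $3/4$, we have $\tau_0>t_0$ and $e^{\xi_t-\xi_s}\le2$ for all $s\le t\le t_0$. On this event $V^u_t\le2I^u_t$ for $t\le t_0$ and $u\in K$. If $t\le t_0$ and $M(y)>8t$, there is $u\in K$ for which $x:=(u\cdot y)^-$ satisfies $x>8t\,m_u(x)$. By (\ref{trunc}), $P(2I^u_t\ge x)\le1/4$. So $P(\tau_0\ge t,\ V_t+y\notin C)\ge1/2$. Now (\ref{comp}) with $g=1$ gives $\int(t_0\wedge(M/8))\ud\Pi\le2$.

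(3)$\Rightarrow$(1). Take $(b,\nu)=(b_\eta,\Pi)$, $\kappa=2$ and $\Lambda=\{M\le\varepsilon\}$. For small $\varepsilon>0$ Proposition \ref{compare} applies, and $\Pi(\Lambda^c)<\infty$. Almost surely there is an initial time interval on which no jump of $\eta$ lies outside $\Lambda$, $e^{-\xi}$ stays in $[2/3,4/3]$, and $I^u\ge2D^u$ for all $u\in K$. On this interval $Z^u_t\ge\frac23I^u_t-\frac43D^u_t\ge0$.

For $\xi=0$, (1) and (2) are equivalent by (\ref{twosided}) and Blumenthal's law. Neither (2) nor (3) involves $\xi$, so the proof is complete.\halmos
\end{pf}

\begin{pf}[Theorem \ref{cramer}]
Take $(b,\nu)=(b_\eta,\Pi)$, $\kappa=1$ and $\Lambda=\R^d$, so that $\eta^u=I^u-D^u$ and $\rho=24\,d\,J$. If $\rho>1/3$ the upper bound is trivial. Otherwise (\ref{twosided}) and Proposition \ref{compare}(1) give $\psi(0)\le2\rho/(1-\rho)\le3\rho$.

For $y\notin C$, (\ref{trunc}) gives $P(\eta_t+y\in C)\le t/M(y)$. If $\psi(0)\le1/2$, then (\ref{comp}) yields
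\[\psi(0)\ge\int_{\R^d\setminus C}\int_0^\infty\Big(\frac12-\frac t{M(y)}\Big)^+\ud t\,\Pi(\ud y)=\frac J8.\]
If $\psi(0)>1/2$ the lower bound is trivial.\halmos
\end{pf}

\subsection{An example}

We show that the tests cannot be applied one direction at a time, and that exceptional projections exist in $\R^3$.

\begin{exmp}\label{ex}{\rm
Let $C=\{(x_0,x)\in\R\times\R^2:|x|\le x_0\}$ and $w=(1,0)$, so that $K=\{(1,v):|v|\le1\}$. Let $\xi=0$ or $\xi_t=t$. Let $\eta$ be compound Poisson with rate $1$ and jumps distributed as
\[Y:=R(\cos\vartheta,\omega),\qquad\vartheta:=1/\ln R.\]
Here $P(R>r)=1/\ln r$ for $r\ge e$, and $\omega$ is independent of $R$ and uniform on the unit circle.

\emph{Ruin is certain in $C$.} For $u\in K$ we have $u\cdot Y\le2R$, and $P(u\cdot Y\ge R/2\mid R)\ge1/2$. So, for $(b,\nu)=(w,\Pi_1)$ and uniformly in $u\in K$ and $x>0$,
\[m_u(x)\asymp1+E(R\wedge x),\qquad x/m_u(x)\asymp\ln(1+x).\]
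The largest value of $(u\cdot Y)^-$ is $R(1-\cos\vartheta)\asymp R/\ln^2R$, attained at $u=(1,-\omega)$. Hence $N(Y)\asymp\ln R$. When $\xi_t=t$ we have $h(r)=r$, and $r+\ln(1+e^{-r}x)\ge\ln(1+x)$, so $N_\xi(Y)\asymp\ln R$ as well. Since $E\ln R=\infty$, ruin is certain in both cases.

\emph{Ruin is not certain in any supporting half-space.} For fixed $u\in K$ we have $P(u\cdot Y<0\mid R)\le\vartheta/\pi$. So the test integral for the real process $\eta^u$ is at most $cE(\vartheta\ln R)=c$, uniformly in $u$. Also $E|\eta^u_1|=\infty$. The claim follows from Theorems \ref{main0} and \ref{main1} with $d=1$. In particular, each $\eta^u$ drifts to $\infty$ a.s.

\emph{Exceptional projections.} Let $S$ be the random walk with steps distributed as $Y$, and let $\partial K:=\{(1,v):|v|=1\}$. We show that a.s.\ there is $u\in\partial K$ with
\begin{equation}\label{exc}0\le\liminf_{n\to\infty}S^u_n\le1.\end{equation}
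Let $\Gamma\subset\partial K$ be a closed arc of positive length. The event $\{(1,-\omega)\in\Gamma\}$ has positive probability and is independent of $R$. So the test integral also diverges for the cone $\{y:u\cdot y\ge0\text{ for all }u\in\Gamma\}$. Applying Theorem \ref{main0} to countably many arcs, we find that a.s.
\begin{equation}\label{arcs}\liminf_{n\to\infty}\min_{u\in\Gamma}S^u_n=-\infty\quad\text{for every such }\Gamma.\end{equation}

Now consider the countably many pairs $(\Gamma,k)$, where $k\ge1$ is an integer and $\Gamma$ is an open arc whose endpoints have rational angles. Call $(\Gamma,k)$ \emph{alive} if some $u_0\in\Gamma$ has $S^{u_0}_n>0$ for all $n\ge k$. Call $(\Gamma',k')$ a \emph{child} of $(\Gamma,k)$ if $k'>k$, $\Gamma'\subset\Gamma$, and every $u\in\Gamma'$ satisfies $S^u_{k'}<1$ and $S^u_n>0$ for $k\le n\le k'$.

An alive pair has children with arbitrarily large $k'$. Indeed, given $k_1>k$, take a small closed arc $\Gamma_1\subset\Gamma$ around $u_0$ on which $S^u_n>0$ for $k\le n\le k_1$. By (\ref{arcs}) there is a first $k'>k_1$ with $\min_{u\in\Gamma_1}S^u_{k'}\le0$. As $S^{u_0}_{k'}>0$, we have $0<S^u_{k'}<1$ on some subarc of $\Gamma_1$, and this subarc provides a child.

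The children at time $k'$ are determined by $S_1,\dots,S_{k'}$. Given these variables, each child is alive with probability at least $P(S^u_n\ge0\text{ for all }n)$. This number is positive because $S^u$ drifts to $\infty$, and by symmetry it is the same for all $u\in\partial K$. By L\'evy's zero-one law, a.s.\ every alive pair has an alive child.

Alive pairs exist a.s., since a fixed projection drifts to $\infty$. We therefore obtain an infinite line of descent. Any common point of the closures of its nested arcs satisfies (\ref{exc}).}
\end{exmp}

\end{document}
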